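\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Aut}{{\rm Aut}(\gamma)}
\newcommand{\T}{{\mathbb T}}

\begin{document}

\title[Generic transformations and ergodic groups]{Generic measure preserving
transformations\\ and the ergodic groups they commute with}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, elementary proof of Solecki's theorem that the closed group
generated by a generic measure preserving transformation $T$ is not contained
in a continuous homomorphic image of $L^0(\nu,\T)$, for any finite Borel
measure $\nu$. The main point is that, in the centralizer of a generic $T$, the
product of two commuting non-ergodic subgroups is non-ergodic. The only property
of $T$ that we use is $\frac12$-weak mixing, whose genericity is classical and
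is also proved here.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The groups and the notation}

Fix a standard Borel space $X$ with an atomless Borel probability measure
$\gamma$. Sets, functions, and transformations that agree almost everywhere are
identified. The measure preserving bijections of $X$ form a Polish group $\Aut$,
in which $T_i\to T$ means that $\gamma(T_iA\,\triangle\, TA)\to 0$ for each
Borel set $A$. For $T\in\Aut$, we write $U_T$ for the unitary operator
$f\mapsto f\circ T^{-1}$ on $L^2(\gamma)$, and
\[
C(T)=\{S\in\Aut\mid ST=TS\}.
\]
A subgroup $G$ of $\Aut$, closed or not, is {\bf ergodic} if each
$G$-invariant Borel set has measure $0$ or $1$, or, equivalently, if each
$G$-invariant measurable function is constant.

Let $\T$ be the circle group. Given a finite Borel measure $\nu$ on a standard
Borel space $Y$, the measurable functions $Y\to\T$ form an abelian Polish group
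$L^0(\nu,\T)$ under pointwise multiplication and convergence in measure. The
measure $\nu$ may have atoms. The letter $\lambda$ denotes Lebesgue measure on
$[0,1]$.

\subsection{The main theorem}

We say that a {\bf generic} $T\in\Aut$ has a property if the transformations
without this property form a meager set. Let $\langle T\rangle_c$ be the closure
of $\{T^n\mid n\in{\mathbb Z}\}$ in $\Aut$. Glasner and Weiss asked whether
$\langle T\rangle_c$ is isomorphic to $L^0(\lambda,\T)$ for a generic $T$; see
\cite[Question~1.3]{MT}. Solecki \cite[Theorem~1.1]{Sol3} showed that it is not,
by proving the following theorem.

\begin{theorem}[\cite{Sol3}]\label{T:main}
A generic $T\in\Aut$ has the following property. If $\nu$ is a finite Borel
measure and $\zeta\colon L^0(\nu,\T)\to\Aut$ is a continuous homomorphism, then
the image of $\zeta$ does not contain $\langle T\rangle_c$.
\end{theorem}

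Our aim is to give a simple proof of this theorem. We will show a little more,
namely, that the image of $\zeta$ does not contain $T$.

As far as we know, the proof in \cite{Sol3} has been the only one available. Its
core, \cite[Theorem~5.1]{Sol3}, is a spectral property of ergodic actions of
$L^0(\lambda,\T)$, which is formulated and proved by means of the classification
of unitary representations of this group \cite{Sol}. That property is played
against the theorem of del Junco and Lema\'nczyk \cite{DJL} on singularity of
convolutions, transferred to $L^0(\lambda,\T)$ through \cite[Lemma~3]{Sol2} and
\cite[Theorem~4.4]{Ete}. The proof also uses that, for a generic $T$, the group
$\langle T\rangle_c$ is equal to $C(T)$ \cite{CS} and is extremely amenable
\cite{GW,MT}.

None of these results is needed below. Apart from textbook measure theory and
Hilbert space theory, we rely only on Halmos's theorem that permutations of
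dyadic intervals are dense in $\Aut$. We do not recover
\cite[Theorem~5.1]{Sol3}, which is of independent interest.

\subsection{An outline and the sources of the argument}

A generic $T$ is $\frac12$-weakly mixing (Theorem~\ref{T:gen}). For such a $T$,
the product of two commuting non-ergodic subgroups of $C(T)$ is non-ergodic
(Lemma~\ref{L:prod}). Now $L^0(\nu,\T)$ is a product of finitely many subgroups,
each of which is a circle or lies in a prescribed neighborhood of the identity.
When $L^0(\nu,\T)$ is mapped continuously to $C(T)$, each of these subgroups has
a non-ergodic image, and therefore so does the whole group
(Theorem~\ref{T:act}). Since $T$ is ergodic, it is not in the image.

The idea of confronting independence coming from $L^0(\lambda,\T)$ with a generic
property of $T$ is Solecki's; the first step in the proof of Lemma~\ref{L:prod}
is a soft counterpart of \cite[Lemma~9.1]{Sol3}. The second step of that proof is
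a version for sets of the classical argument that a $\frac12$-weakly mixing
transformation has reduced spectral type singular to its convolution square
\cite{Ose,Ste}; see \cite{Ryz} for related arguments. Lemma~\ref{L:ave} is a form
of the Alaoglu--Birkhoff ergodic theorem \cite{AB}. Splitting an $L^0$ group into
small subgroups is a familiar device in the study of its representations; see
\cite{HC,SS}. What we add is the observation that non-ergodicity passes to
products inside $C(T)$, and that this makes an analysis of the representation
unnecessary.

\section{A known result on genericity in $\Aut$}

A transformation $T\in\Aut$ is {\bf $\frac12$-weakly mixing} if there is a
sequence $(n_k)$ of positive integers such that, for all Borel sets $A$ and $B$,
\begin{equation}\label{E:sets}
\gamma(T^{n_k}A\cap B)\to\tfrac12\gamma(A\cap B)+\tfrac12\gamma(A)\gamma(B).
\end{equation}
Condition \eqref{E:sets} is the case $f=\chi_A$, $h=\chi_B$ of
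\begin{equation}\label{E:fun}
\langle U_T^{n_k}f,h\rangle\to
\tfrac12\langle f,h\rangle+\tfrac12\langle f,1\rangle\langle 1,h\rangle.
\end{equation}
Both sides of \eqref{E:fun} are sesquilinear forms of norm at most $1$. So
\eqref{E:fun} holds for all $f,h\in L^2(\gamma)$ as soon as \eqref{E:sets} holds
for all $A,B$ in a family of sets whose indicator functions span a dense subspace.

This notion goes back to Oseledets \cite{Ose}, and the next theorem is due to
Stepin \cite{Ste} and Katok \cite{Kat}. We include a proof to keep the paper
self-contained.

\begin{theorem}[\cite{Ste}, \cite{Kat}]\label{T:gen}
A generic $T\in\Aut$ is $\frac12$-weakly mixing.
\end{theorem}

\begin{proof}
We may assume that $X=[0,1)$ with Lebesgue measure. For $r\geq1$, let
${\mathcal D}_r$ be the partition of $X$ into $2^r$ intervals of equal length.
For $m\geq 1$, let $W_m$ consist of those $T$ for which there is $n\geq1$ such that
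\[
\big|\gamma(T^{n}A\cap B)-\tfrac12\gamma(A\cap B)
-\tfrac12\gamma(A)\gamma(B)\big|<1/m
\]
whenever $A$ and $B$ are unions of intervals in ${\mathcal D}_m$. The sets $W_m$
are open. Each $T\in\bigcap_mW_m$ satisfies \eqref{E:sets}, along a single
sequence, for all dyadic intervals, so it is $\frac12$-weakly mixing. It remains
to show that $W_m$ meets each non-empty open set $V$.

By Halmos's weak approximation theorem \cite{Hal}, $V$ contains a transformation
$S$ that permutes the intervals in ${\mathcal D}_r$ by translations, for some $r$,
and so for all large $r$. Fix such an $r\geq m$ and an $\epsilon>0$ so that $V$
contains each $T$ with $\gamma(TA\,\triangle\,SA)<\epsilon$ for all
$A\in{\mathcal D}_r$.

Consider two matrices indexed by ${\mathcal D}_r$: the permutation matrix $P$ with
$P(A,SA)=1$, and the matrix $J$ with all entries equal to $2^{-r}$. Choose $n$ with
$P^n=I$ and so large that $t=2^{-1/n}$ satisfies $1-t<\epsilon$. Put
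$Q=tP+(1-t)J$. Since $PJ=JP=J^2=J$, we have
\[
Q^n=t^nP^n+(1-t^n)J=\tfrac12(I+J).
\]
The matrix $Q$ is doubly stochastic, so it defines a stationary Markov measure on
${\mathcal D}_r^{\mathbb Z}$ with uniform marginals. This measure is atomless, as
all entries of $Q$ are less than $1$. Thus, for each $A\in{\mathcal D}_r$, the
cylinder $\{\omega\mid\omega_0=A\}$ is isomorphic to $A$ as a measure space.
These isomorphisms together turn the left shift into a transformation $T\in\Aut$
with
\[
\gamma(T^jA\cap B)=2^{-r}Q^j(A,B),\quad\hbox{for }A,B\in{\mathcal D}_r
\hbox{ and }j\geq1.
\]
Taking $j=1$ and $B=SA$, we get
$\gamma(TA\,\triangle\,SA)\leq 2^{1-r}(1-t)<\epsilon$, so $T\in V$. Taking $j=n$,
we get $\gamma(T^nA\cap B)=\frac12\gamma(A\cap B)+\frac12\gamma(A)\gamma(B)$ for
$A,B\in{\mathcal D}_r$, and so for unions of such intervals. Hence $T\in W_m$.
\end{proof}

\section{The theorem on actions of $L^0(\nu,\T)$ and the proof of
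Theorem~\ref{T:main} from it}

\begin{theorem}\label{T:act}
Let $T\in\Aut$ be $\frac12$-weakly mixing, and let $\nu$ be a finite Borel
measure. No continuous homomorphism $L^0(\nu,\T)\to C(T)$ has ergodic image.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main} from Theorem~\ref{T:act}]
By Theorem~\ref{T:gen}, it suffices to consider a $\frac12$-weakly mixing $T$.
If $A$ is $T$-invariant, then \eqref{E:sets} with $B=A$ gives
$\gamma(A)=\gamma(A)^2$, so $T$ is ergodic. Suppose that $T$ is in the image of a
continuous homomorphism $L^0(\nu,\T)\to\Aut$. This image is an abelian group
containing $T$. Therefore, it is included in $C(T)$ and is ergodic, which
contradicts Theorem~\ref{T:act}.
\end{proof}

\section{Three lemmas on ergodic groups}

The first lemma holds for all ergodic groups.

\begin{lemma}\label{L:ave}
If $G$ is an ergodic subgroup of $\Aut$ and $A$, $B$ are Borel sets, then
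\[
\inf_{g\in G}\gamma(gA\cap B)\leq\gamma(A)\gamma(B)\leq
\sup_{g\in G}\gamma(gA\cap B).
\]
\end{lemma}

\begin{proof}
The closed convex hull of $\{\chi_{gA}\mid g\in G\}$ in $L^2(\gamma)$ has a unique
element $u$ of least norm. The isometries $U_g$, for $g\in G$, preserve the hull,
so they fix $u$. By ergodicity, $u$ is constant, and its value is
$\int u\,d\gamma=\gamma(A)$. So $\gamma(A)\gamma(B)=\langle u,\chi_B\rangle$ is a
limit of convex combinations of the numbers $\gamma(gA\cap B)$.
\end{proof}

In the remaining two lemmas, $T\in\Aut$ is $\frac12$-weakly mixing and $(n_k)$ is
as in \eqref{E:sets}. The next lemma is the heart of the proof.

\begin{lemma}\label{L:prod}
Let $G_1$ and $G_2$ be subgroups of $C(T)$ that commute with each other
elementwise. If neither of them is ergodic, then $G_1G_2$ is not ergodic.
\end{lemma}

\begin{proof}
Suppose that $G_1G_2$ is ergodic. If $A$ is $G_1$-invariant and $B$ is
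$G_2$-invariant, then, for all $g_1\in G_1$ and $g_2\in G_2$,
\[
\gamma(g_2g_1A\cap B)=\gamma(g_1A\cap g_2^{-1}B)=\gamma(A\cap B).
\]
So, by Lemma~\ref{L:ave}, all such pairs $A$, $B$ satisfy
\begin{equation}\label{E:ind}
\gamma(A\cap B)=\gamma(A)\gamma(B).
\end{equation}

Fix such a pair with $a=\gamma(A)$ and $b=\gamma(B)$ strictly between $0$ and $1$.
Since $T$ commutes with both groups, $T^nA\cap A$ is $G_1$-invariant and
$T^nB\cap B$ is $G_2$-invariant. Applying \eqref{E:ind} to these two sets gives
\[
\gamma\big(T^n(A\cap B)\cap(A\cap B)\big)=\gamma(T^nA\cap A)\,\gamma(T^nB\cap B).
\]
Let $n\,$ run through $(n_k)$. By \eqref{E:sets} and $\gamma(A\cap B)=ab$, we obtain
\[
\frac{ab+a^2b^2}{2}=\frac{a+a^2}{2}\cdot\frac{b+b^2}{2},
\]
that is, $ab(1-a)(1-b)=0$. This contradicts the choice of $A$ and $B$.
\end{proof}

The last lemma is needed only when $\nu$ has atoms.

\begin{lemma}\label{L:circ}
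No continuous homomorphism $\zeta\colon\T\to C(T)$ has ergodic image.
\end{lemma}

\begin{proof}
The circle acts continuously by the unitary operators $U_{\zeta(z)}$ on the space
of functions in $L^2(\gamma)$ with integral $0$. So this space contains a unit
vector $f$ such that, for some $j\in{\mathbb Z}$, we have $U_{\zeta(z)}f=z^jf$ for
all $z\in\T$. Since $T$ commutes with each $\zeta(z)$, the functions $U_T^nf$
satisfy the same equations. Hence $(U_T^nf)\overline f$ is invariant under
$\zeta(\T)$, for each $n\geq 0$.

If $\zeta(\T)$ is ergodic, these products are constant. The case $n=0$ shows that
$|f|=1$ almost everywhere, so all the constants have modulus $1$. Thus,
$|\langle U_T^nf,f\rangle|=1$ for all $n\geq0$, while
$\langle U_T^{n_k}f,f\rangle\to\frac12$ by \eqref{E:fun}, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T:act}}

Let $\zeta\colon L^0(\nu,\T)\to C(T)$ be a continuous homomorphism. Fix a Borel set
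$A\subseteq X$ with $\gamma(A)=\frac12$. By continuity of $\zeta$ at the identity,
there is $\delta>0$ such that, for $\phi\in L^0(\nu,\T)$,
\begin{equation}\label{E:small}
\nu\big(\{y\mid\phi(y)\neq1\}\big)<\delta\ \Longrightarrow\
\gamma\big(\zeta(\phi)A\cap A\big)>\tfrac13.
\end{equation}
Partition the space $Y$ underlying $\nu$ into Borel sets $Y_1,\dots,Y_p$, each of
which has measure less than $\delta$ or is a single point. To do so, split off
finitely many atoms so that the remaining atoms have total measure less than
$\delta$, and cut the atomless part into finitely many small pieces. Put
\[
L_i=\{\phi\in L^0(\nu,\T)\mid \phi=1\hbox{ outside of }Y_i\}
\quad\hbox{and}\quad G_i=\zeta(L_i).
\]
The groups $G_i$ commute with each other, and the image of $\zeta$ is
$G_1\cdots G_p$.

No $G_i$ is ergodic. Indeed, if $\nu(Y_i)<\delta$, this follows from
\eqref{E:small} and Lemma~\ref{L:ave} with $B=A$, since
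$\gamma(A)^2=\frac14<\frac13$. Otherwise, $Y_i$ is a point of positive measure, so
$L_i$ is isomorphic to $\T$, and Lemma~\ref{L:circ} applies. Using
Lemma~\ref{L:prod} repeatedly, we conclude that $G_1\cdots G_p$ is not ergodic.
\qed

\begin{remark*}
If $\nu$ is atomless, the proof above works with an arbitrary Polish group $K$ in
place of $\T$: all the sets $Y_i$ have measure less than $\delta$, and the groups
$L_i$ commute because their supports are disjoint. A dense subgroup of an ergodic
group is ergodic. So, for a generic $T$ and every Polish group $K$, no continuous
homomorphism $L^0(\lambda,K)\to\langle T\rangle_c$ has dense image. By contrast,
for a generic $T$, the group $\langle T\rangle_c$ is a continuous homomorphic image
of a closed linear subspace of $L^0(\lambda,{\mathbb R})$ \cite{Sol2}.
\end{remark*}

\end{document}
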